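# The minimal null control time of one-dimensional linear hyperbolic balance laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal time in which a strictly hyperbolic linear system on an interval can be driven to zero by controls acting at one end. The number of equations and both coupling matrices are arbitrary. For analytic coefficients we obtain a closed formula. For piecewise analytic coefficients we obtain an algebraic variational formula, and for bounded measurable internal coupling a formula of Beurling density type. For constant coefficients the time is computed by finitely many arithmetic operations, with an explicit bound that answers a question of Hu and Olive.

## 1. Introduction

### 1.1 The problem

Consider

$$
y_t+\Lambda(x)y_x=M(x)y,\qquad y_-(t,1)=u(t),\qquad y_+(t,0)=Qy_-(t,0),\qquad 0<x<1. \tag{1}
$$

Here $y=(y_-,y_+)\in\mathbb R^m\times\mathbb R^p$ with $m,p\ge1$ and $n=m+p$. We assume $M\in L^\infty(0,1)^{n\times n}$ and $Q\in\mathbb R^{p\times m}$. The matrix $\Lambda=\operatorname{diag}(\lambda_i)$ is Lipschitz, with

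$$\lambda_1<\dots<\lambda_m<0<\lambda_{m+1}<\dots<\lambda_n\quad\text{on }[0,1].$$

Let $Z_T\subset L^2(0,1)^n$ be the space of initial states that some $u\in L^2(0,T)^m$ drives to zero at time $T$. The *minimal null control time* is

$$T_{\inf}=\inf\{T>0: Z_T=L^2(0,1)^n\}.$$

The travel times $T_i=\int_0^1|\lambda_i|^{-1}dx$ satisfy $T_1<\dots<T_m$ and $T_{m+1}>\dots>T_n$. We write $b=T_{m+1}$.

The problem of finding $T_{\inf}$ goes back to Russell [1]. For arbitrary $M$ and $Q$ it is stated as open in [6, 8]. See [10] for a survey.

### 1.2 Previous results

- Russell [1] proved null controllability for $T\ge T_m+T_{m+1}$. Coron and Nguyen [3] lowered this bound for generic $Q$.
- Weck [2] found $T_{\inf}$ for $M=0$.
- Hu and Olive found $T_{\inf}$ when $\operatorname{rank}Q=p$ [4] and when $n=2$ [5]. In [6, Theorem 1.11] they found its smallest and largest values as $M$ varies. In particular $T_{\inf}\ge\max\{T_m,T_{m+1}\}$.
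- For $m=1$, [5] expresses $T_{\inf}$ through a backstepping kernel. Hu, Olive and Xin [9] extended this to $2\le m\le p$ when the leading $(m-1)\times(m-1)$ block of $Q$ is invertible.
- For regular coefficients, [7] gives a method based on combining and differentiating rows. It assumes that this process ends with linearly independent leading rows.
- For constant coefficients, [8] settles the cases $m=1$ and $p=1$ in terms of an infinite list of orthogonality conditions. It shows that 3 conditions suffice for $n=3$ and 6 for $n=4$, and asks for a bound for general $n$.

From this list, our proofs use only the bounds $b\le T_{\inf}\le T_m+b$.

### 1.3 New results

Put

$$D=\Lambda^{-1}=\operatorname{diag}(d_i),\qquad C=\Lambda^{-1}M,\qquad B=\begin{pmatrix}I_m\\Q\end{pmatrix},\qquad \varphi_i(x)=\int_0^xd_i .$$

Define $\Phi$ and $F$ by

$$\partial_x\Phi=(sD+C)\Phi,\qquad \Phi(s,0)=I_n,\qquad F(s)=\begin{pmatrix}I_m\\ \Phi(s,1)B\end{pmatrix}.$$

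**Analytic coefficients.** Let $\ell_i(x,\varepsilon)$ be the row of formal power series in $\varepsilon$ whose components satisfy

$$
\ell_i^i=1,\qquad (d_i-d_j)\,\ell_i^j=\varepsilon\big[\partial_x\ell_i^j+(\ell_iC)^j-(\ell_iC)^i\,\ell_i^j\big]\quad(j\ne i). \tag{2}
$$

This recursion determines the coefficients by arithmetic and differentiation alone. Let $\mathbf Q(\varepsilon)$ be the $p\times m$ matrix with rows $\mathbf Q_i=\ell_{m+i}(0,\varepsilon)B$. Then $\mathbf Q(0)=Q$.

Let $r_1<\dots<r_\rho$ index the rows of $\mathbf Q$ that are not in the $\mathbb R((\varepsilon))$-span of the preceding rows. Among the $k\times k$ minors of the rows $r_1,\dots,r_k$, consider those with the least order of vanishing at $\varepsilon=0$. Let $\gamma_k$ be the smallest $\gamma$ such that one of them uses only columns from $\{1,\dots,\gamma\}$.

**Theorem 1.** *If $\Lambda$ and $M$ are real analytic on $[0,1]$, then for all $m$, $p$ and $Q$,*

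$$T_{\inf}=\max\Big\{T_m,\ T_{m+1},\ \max_{1\le k\le\rho}\big(T_{m+r_k}+T_{\gamma_k}\big)\Big\}.$$

The last term is omitted if $\rho=0$. Thus $T_{\inf}$ depends only on $Q$, the travel times, and the Taylor series of the coefficients at the uncontrolled end. No rank or termination hypothesis is needed.

**Piecewise analytic coefficients.** A *symbol* is a finite sum $\sum_{\tau\in\mathbb R}f_\tau(\varepsilon)z^\tau$ with $f_\tau\in\mathbb R((\varepsilon))$. One should read $\varepsilon=1/s$ and $z^\tau=e^{-s\tau}$. A symbol is *causal* if it contains no negative power of $z$, and *proper* if it contains no negative power of $\varepsilon$.

Suppose $[0,1]$ splits into finitely many intervals $[x',x'']$, on each of which the coefficients are analytic up to the endpoints. On such an interval let $U$ be the matrix with rows $\ell_i$, and form

$$
U(x'')^{-1}\operatorname{diag}\big(h_i\,z^{\varphi_i(x')-\varphi_i(x'')}\big)\,U(x'),\qquad h_i=\exp\int_{x'}^{x''}(\ell_iC)^i\,dx. \tag{3}
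$$

Let $\widehat\Phi$ be the product of these matrices, with later intervals on the left, and put $\widehat F=\binom{I_m}{\widehat\Phi B}$. Define

$$\mathcal M=\{L\widehat F: L\text{ a row of causal symbols}\},\qquad \mathcal M_0=\{w|_{\varepsilon=0}: w\in\mathcal M\text{ proper}\}.$$

Write $\deg$ for the largest exponent of $z$, with $\deg0=-\infty$.

**Theorem 2.** *For piecewise analytic coefficients,*

$$T_{\inf}=\max\Big\{T_{m+1},\ \sup_{0\ne w\in\mathcal M_0}\ \min_{1\le j\le m}\,(T_j-\deg w_j)\Big\}.$$

**Arbitrary bounded coupling.** Let $H^2$ be the Hardy space of the right half-plane. By the Beurling–Lax theorem [13],

$$\{\omega\in H^2(\mathbb C^m):\Phi(\cdot,1)B\omega\in H^2(\mathbb C^n)\}=\Theta H^2(\mathbb C^m)$$

for an inner function $\Theta$. We shall see that $\Theta$ is square and that $\Theta$ and $\Theta^{-1}$ are entire. For $\zeta\in\mathbb C^m$, $s\in\mathbb C$ and $R>0$, put

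$$\|\zeta\|_s^2=|\Theta(s)^{-1}\zeta|^2+\sum_{j=1}^m|e^{-sT_j}\zeta_j|^2,$$

$$J(R)=\sup_{\xi\in\mathbb R,\ |\zeta|=1}\ \inf_{f(i\xi)=\zeta}\Big(\frac1{2\pi R}\int_{|s-i\xi|=R}\|f(s)\|_s^2\,|ds|\Big)^{1/2}.$$

Here $f$ is holomorphic in the disc $|s-i\xi|<R$ and continuous on its closure. The infimum is Szegő's extremal problem for a matrix weight.

**Theorem 3.** *For every $M\in L^\infty$ and every $Q$,*

$$T_{\inf}=\max\Big\{T_{m+1},\ \limsup_{R\to\infty}\frac{\pi}{R}\log J(R)\Big\}.$$

**Constant coefficients.**

**Theorem 4.** *If $\Lambda$ and $M$ are constant, every nonzero $k\times k$ minor of $\mathbf Q$ vanishes to order at most $kN(N-1)/2$, where $N=\binom nk$. Hence $T_{\inf}$ is computed from $(\Lambda,M,Q)$ by finitely many arithmetic operations and comparisons. Moreover, the first $n(n-1)/2$ orthogonality conditions of [8] imply all the others.*

The formulas in Theorems 2 and 3 are exact, but they involve a supremum or a limit and are not finite algorithms. We do not study controllability at $T=T_{\inf}$ itself, which can fail (see [10]).

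### 1.4 Method

The starting point is the treatment of zero dynamics by Jacob, Morris and Zwart [11]. They rewrite a transport network as a difference equation and describe its largest output-nulling subspace by pointwise linear conditions. When the leading boundary matrix is singular, they row-reduce repeatedly until it is invertible.

We show that null controllability is also an output-nulling problem, for the map from the trace at $x=0$ to the trace at $x=1$. We row-reduce this map until its leading coefficient is invertible. Up to a compact error, the output-nulling space is then that of a difference equation. In the analytic case it is again given by pointwise conditions.

Our reduction also differentiates rows, as in Silverman's structure algorithm [12] and in [7]. Differentiation alone cannot handle a row that is dependent to infinite order. Section 3 supplies the tool for such rows.

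## 2. Reduction to an output-nulling problem

In this section $M\in L^\infty$ is arbitrary. Since (1) is real, we may allow complex data. We identify distributions in a time variable $\tau$ with their Laplace transforms, write convolution as a product, and write $z^\tau$ for the Dirac mass at $\tau$. *Causal* means supported in $[0,\infty)$. Let $\mathcal H$ be the space of causal functions in $L^2_{\rm loc}(\mathbb R;\mathbb C^m)$. The letter $K$ denotes constants.

For $v(\tau,x)=y(T-\tau,x)$, the equation becomes

$$v_x=Dv_\tau+Cv. \tag{4}$$

Solutions are understood along characteristics. We use two standard facts. The initial-boundary value problem with $L^2$ incoming data is well posed in either time direction. Also, each $g\in L^2_{\rm loc}$ determines a unique *sideways solution* on $\mathbb R\times[0,1]$ with $v(\cdot,0)=g$, namely $v(\cdot,x)=\Phi(\cdot,x)g$. This exchange of $t$ and $x$ is the device of Li and Rao; see [10, §2].

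**Lemma 5.** *The distribution $\Phi(\cdot,x)$ is supported in $[-b,T_m]$. It equals $\operatorname{diag}(\beta_i(x)z^{-\varphi_i(x)})$ plus a function bounded uniformly in $(\tau,x)$, where $\beta_i=\exp\int_0^xC_{ii}$.*

*Proof.* Dividing $v_i$ by $\beta_i$, we may assume $C_{ii}=0$. Expand $\Phi$ in its Picard series along characteristics. Since $d_m\le d_i\le d_{m+1}$, every term is supported in $[-b,T_m]$. The zeroth term is the diagonal one.

The $(i,j)$ entry of the first term, for $i\neq j$, is the image of the measure $C_{ij}(x')dx'$ on $(0,x)$ under the map $x'\mapsto\varphi_i(x')-\varphi_j(x')-\varphi_i(x)$. The derivative of this map is bounded away from zero, so the image has bounded density. Each later term is an integral of translates of the previous one against bounded coefficients. Hence the $r$-th term is bounded by $K^r/(r-1)!$. ∎

Let $P$ be a matrix with $m$ columns whose entries are measures with compact support in $[-b,\infty)$. An example is $F$. Define its *output-nulling space*

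$$\mathcal N(P)=\{\omega\in\mathcal H:P\omega=0\text{ on }(-\infty,0)\}.$$

This space is invariant under right translations. It contains every element of $\mathcal H$ supported in $[b,\infty)$. For $T\ge b$ put

$$Y_T=\bigoplus_{j=1}^mL^2(T-T_j,T),\qquad E_T\omega=\big(\omega_j|_{(T-T_j,T)}\big)_{j},$$

$$t(P)=\inf\{T\ge b: E_T\mathcal N(P)\text{ has finite codimension in }Y_T\}.$$

The space $E_T\mathcal N(P)$ is the image of the Hilbert space $\mathcal N(P)\cap L^2(0,T)^m$. Recall that if a bounded operator has a range of finite codimension, then that range is closed, and every compact perturbation also has a range of finite codimension.

**Lemma 6.** *If $T>t(P)$, then $E_T\mathcal N(P)=Y_T$.*

*Proof.* Choose $T_0\in[b,T)$ at which the codimension is finite. By translation invariance it is also finite at $T$, so $E_T\mathcal N(P)$ is closed.

Suppose $0\ne\phi\in Y_T$ is orthogonal to it. Extended by zero, $\phi$ annihilates $\mathcal N(P)$, and so vanishes on $(b,\infty)$. Its left translates by $h\in(0,T-T_0)$ therefore lie in $Y_{T_0}$. They annihilate $\mathcal N(P)$ and are linearly independent. This contradicts the choice of $T_0$. ∎

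**Proposition 7.** $T_{\inf}=t(F)$.

*Proof.* Fix $T\ge b$. Let $\mathcal Tg$ be the state at $\tau=T$ of the sideways solution with data $g$. We claim that

$$
Z_T=\{\mathcal T(B\omega+g):\ \omega\in\mathcal N(F)\cap L^2(0,T)^m,\ g\in L^2(T,T+b)^n\}. \tag{5}
$$

Take such $\omega$ and $g$. The sideways solution with data $B\omega$ vanishes for $\tau<-b$, and both its lateral traces vanish for $\tau<0$. By uniqueness it vanishes at $\tau=0$. The solution with data $g$ vanishes for $\tau\le T-b$, hence at $\tau=0$. Their sum satisfies the boundary condition at $x=0$ on $(0,T)$. It is therefore a null-controlled trajectory, whose control is read from its trace at $x=1$.

Conversely, take a null-controlled trajectory. Extend $v$ by zero to $\tau<0$, and as any solution of (4) to $\tau>T$. Its trace at $x=0$ is $B\omega+g$, with $\omega$ supported in $[0,T]$ and $g$ in $[T,\infty)$. Both $v(\cdot,1)$ and $\Phi(\cdot,1)g$ are causal, so $\omega\in\mathcal N(F)$. Values of $g$ beyond $T+b$ do not affect $\mathcal T$. This proves (5).

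By Lemma 5, $\mathcal T$ differs by a Hilbert–Schmidt operator from

$$g\longmapsto\big(\beta_i(x)\,g_i(T+\varphi_i(x))\big)_{i}.$$

Apply this map to the data in (5). Its first $m$ components are $E_T\omega$, up to an isomorphism. Its last $p$ components can be assigned freely through $g$. So $Z_T$ has finite codimension if and only if $E_T\mathcal N(F)$ does. Since $T_{\inf}\ge b$, this gives $T_{\inf}\ge t(F)$.

Now let $T>t(F)$. The spaces $Z_t$ increase with $t$, and they have finite codimension on some interval $[T_0,T]$ with $T_0<T$. Hence $Z_t=Z_{t+h}$ for some $t<t+h\le T$. But $Z_{t+h}$ is the set of states that can be steered into $Z_t$ in time $h$. By induction, $Z_t=Z_{t+kh}$ for all $k$. By Russell's bound this is the whole space, so $T\ge T_{\inf}$. ∎

The last step is a form of the compactness-uniqueness argument, used for this problem in [3, 4, 6].

## 3. Formal expansions detect supports

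Let $f$ be a function on $\{s\in i\mathbb R:|s|\ge1\}$. We call $f$ *Gevrey with symbol* $\widehat f=\sum_\tau\sum_{k\ge0}f_{\tau,k}\varepsilon^kz^\tau$ if, for some $K$ and all $k,N\ge0$,

$$
|f_{\tau,k}|\le K^{k+1}k!,\qquad\Big|f(s)-\sum_\tau\sum_{k<N}f_{\tau,k}s^{-k}e^{-s\tau}\Big|\le K^{N+1}N!\,|s|^{-N}. \tag{6}
$$

The functions $1/s$ and $e^{-s\tau}$ are Gevrey. Sums and products of Gevrey functions are Gevrey, and their symbols add and multiply. Indeed, write $R_N$ for the remainder in (6) and $f_k=\sum_\tau f_{\tau,k}e^{-s\tau}$. Then

$$R_N(fg)=\sum_{k<N}f_ks^{-k}R_{N-k}(g)+R_N(f)\,g,$$

and $k!(N-k)!\le N!$. Also, if $\widehat f|_{\varepsilon=0}=0$, then $sf$ is Gevrey with symbol $\widehat f/\varepsilon$.

**Lemma 8.** *Let $f$ be a compactly supported distribution whose transform is Gevrey. Then $f-\widehat f|_{\varepsilon=0}\in L^2$. If $\widehat f$ is causal, then $f$ is causal.*

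*Proof.* Let $S$ be the finite set of exponents of $z$ in $\widehat f$. Put

$$g_N(s)=s^Nf(s)-\sum_{\tau\in S}\sum_{k\le N}f_{\tau,k}s^{N-k}e^{-s\tau}.$$

On $i\mathbb R$ we have $|g_N(s)|\le K_1^{N+1}N!/(1+|s|)$. For $|s|\ge1$ this follows from the second bound in (6) with $N+1$ in place of $N$. For $|s|\le1$ it follows from the first.

The case $N=0$ gives the first assertion. In general $g_N$ is the transform of $f^{(N)}$ minus a distribution supported on $S$. Plancherel's theorem gives

$$\|f^{(N)}\|_{L^2(\mathbb R\setminus S)}\le K_2^{N+1}N!.$$

So $f$ is real analytic off $S$. If $S\subset[0,\infty)$, then $f$ is analytic on $(-\infty,0)$ and zero near $-\infty$. Hence it vanishes on $(-\infty,0)$. ∎

**Lemma 9.** *For piecewise analytic coefficients, $\Phi(s,1)$ is Gevrey with symbol $\widehat\Phi$.*

*Proof.* By the product rule it suffices to treat one interval, say $[0,1]$. We use the classical geometric optics expansion. We seek matrices $A_i=\sum_kA_{i,k}(x)\varepsilon^k$ with

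$$\varepsilon A_i'=(D-d_i+\varepsilon C)A_i,\qquad\sum_iA_i(0)=I.$$

The differential equation means that $(D-d_i)A_{i,0}=0$ and

$$(D-d_i)A_{i,k+1}=A_{i,k}'-CA_{i,k}. \tag{7}$$

Equation (7) determines the rows $j\ne i$ of $A_{i,k+1}$. Row $i$ of the next equation is then a linear ODE for row $i$ of $A_{i,k+1}$. Its initial value is fixed by $\sum_jA_{j,k+1}(0)=0$. The matrices $A_{i,0}$ are determined in the same way.

Let $\Omega_r$ be the complex $r$-neighbourhood of $[0,1]$. Choose $r_0$ so that on $\Omega_{r_0}$ the coefficients and the functions $(d_i-d_j)^{-1}$, $i\ne j$, are holomorphic and bounded. Cauchy's estimate and Gronwall's inequality along segments from $0$ give

$$\max_i\sup_{\Omega_{r'}}|A_{i,k+1}|\le\frac K{r-r'}\max_i\sup_{\Omega_r}|A_{i,k}|\qquad(0<r'<r\le r_0).$$

Passing from $r_0$ to $r_0/2$ in $k$ equal steps yields $|A_{i,k}|\le K_1^{k+1}k!$ on $[0,1]$.

The sum $\Phi_N=\sum_ie^{s\varphi_i}\sum_{k\le N}A_{i,k}s^{-k}$ satisfies $\Phi_N(0)=I$ and

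$$\Phi_N'-(sD+C)\Phi_N=s^{-N}\sum_ie^{s\varphi_i}(D-d_i)A_{i,N+1}.$$

For imaginary $s$ the matrix $sD$ is skew-Hermitian, so the propagator is bounded by $e^{\|C\|_\infty}$. Duhamel's formula now gives (6), with symbol $\sum_iz^{-\varphi_i(1)}A_i(1)$.

It remains to identify this symbol. Equation (2) says that

$$\varepsilon\ell_j'+\ell_j(D+\varepsilon C)=\mu_j\ell_j,\qquad\mu_j=d_j+\varepsilon(\ell_jC)^j.$$

Hence $\varepsilon(\ell_jA_i)'=(\mu_j-d_i)\ell_jA_i$. For $j\ne i$, comparing lowest powers of $\varepsilon$ gives $\ell_jA_i=0$. For $j=i$ we then obtain

$$\ell_i(1)A_i(1)=h_i\,\ell_i(0)A_i(0)=h_i\,\ell_i(0).$$

So the symbol is the matrix (3). ∎

## 4. Row reduction and the proof of Theorem 1

Assume that the coefficients are piecewise analytic. Let $\alpha$ be the least number such that $z^\alpha$ times every $m\times m$ minor of $\widehat F$ is causal. Call an $m\times m$ matrix $G_0$ with rows in $\mathcal M_0$ *reduced* if $z^{-\alpha}$ has a nonzero coefficient in $\det G_0$.

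Such a matrix is a pure difference operator. The next proposition shows that it can replace the balance law.

**Proposition 10.** *Let $G_0$ be reduced. Then $G_0$ has an inverse $\Theta_0$ that is a causal, locally finite sum of Dirac masses, and:*

1. *$\mathcal N(G_0)=\Theta_0\mathcal H$ and $T_{\inf}=t(G_0)$;*
2. *a row $w$ of finite real sums of Dirac masses lies in $\mathcal M_0$ if and only if $w\Theta_0$ is causal.*

*Proof.* Let $\mathcal A$ be the convolution algebra of measures, with support bounded below, that are the sum of a locally finite combination of Dirac masses and an $L^1_{\rm loc}$ function. Taking the atomic part is a ring homomorphism of $\mathcal A$.

Write $G_0=(L\widehat F)|_{\varepsilon=0}$ with $L$ causal and $L\widehat F$ proper. Since $\widehat F$ is proper, deleting all positive powers of $\varepsilon$ from $L$ preserves these properties. Then $L$ is a finite combination of derivatives and nonnegative delays, so we can form $G=LF$.

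By Section 3, $G$ is Gevrey with symbol $L\widehat F$. By Lemma 8 its entries lie in $\mathcal A$ and its atomic part is $G_0$. Since $L$ is causal, $G$ and $G_0$ are supported in $[-b,\infty)$. The same reasoning applies to any single row of $\mathcal M_0$.

By Lemmas 8 and 9, $z^\alpha$ times every $m\times m$ minor of $F$ is causal. By the Cauchy–Binet formula, $z^\alpha\det G$ is causal. So is $z^\alpha F\operatorname{adj}G$, because the entries of $F\operatorname{adj}G$ are determinants of $G$ with one row replaced by a row of $F$.

Since $G_0$ is reduced, $z^\alpha\det G=c+\nu$, where $c\ne0$ is a constant and $\nu$ is a causal measure with no atom at $0$. For large $a$, the total variation of $e^{-a\tau}\nu$ is less than $|c|$. The Neumann series then gives a causal inverse of $c+\nu$ in $\mathcal A$. Therefore

$$\Theta_1=G^{-1}=(c+\nu)^{-1}z^\alpha\operatorname{adj}G$$

has entries in $\mathcal A$, and $F\Theta_1$ is causal. The top block of $F$ is $I_m$, so $\Theta_1$ is causal. Its atomic part is $\Theta_0=G_0^{-1}$.

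If $\omega\in\mathcal N(F)$, then $G\omega=L(F\omega)$ is causal. It is locally square integrable because $G$ is a measure. Thus $\omega\in\Theta_1\mathcal H$. The reverse inclusion holds because $F\Theta_1$ is causal. So $\mathcal N(F)=\Theta_1\mathcal H$. Similarly $\mathcal N(G_0)=\Theta_0\mathcal H$.

Convolution by $\Theta_1-\Theta_0\in L^1_{\rm loc}$ is compact on $L^2(0,T)^m$. Hence $t(F)=t(G_0)$, and Proposition 7 gives assertion 1.

If $w\in\mathcal M_0$, then $w$ is the atomic part of some $L'F$ as above. So $w\Theta_0$ is the atomic part of the causal measure $L'F\Theta_1$.

Conversely, suppose $a=w\Theta_0$ is causal, and let $a'$ be its restriction to $[0,b]$. Then $a'G_0\in\mathcal M_0$. The remainder $w-a'G_0=(a-a')G_0$ is a finite causal row. It lies in $\mathcal M_0$ because $\widehat F$ contains the block $I_m$. ∎

**Proof of Theorem 1.**

*Step 1: elimination.* We construct rows $q_1,\dots,q_m\in\mathbb R[[\varepsilon]]^m$ with two properties:

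- the vectors $q_1(0),\dots,q_m(0)$ are independent;
- for $k\le\rho$, the rows $q_1,\dots,q_k$ and the rows $\mathbf Q_{r_1},\dots,\mathbf Q_{r_k}$ have the same span over $\mathbb R((\varepsilon))$.

Given $q_1,\dots,q_{k-1}$, start with $q=\mathbf Q_{r_k}$. As long as $q(0)=\sum_{j<k}c_jq_j(0)$ for some constants $c_j$, replace $q$ by $(q-\sum_{j<k}c_jq_j)/\varepsilon$. Each replacement divides the nonzero power series $q_1\wedge\dots\wedge q_{k-1}\wedge q$ by $\varepsilon$, so the process stops. Call the result $q_k$. For $k>\rho$, complete the basis with constant rows.

The $k\times k$ minors of $q_1,\dots,q_k$ are proportional to those of $\mathbf Q_{r_1},\dots,\mathbf Q_{r_k}$. Hence $\gamma_k$ is the least $\gamma$ for which the first $\gamma$ columns of $q_1(0),\dots,q_k(0)$ have rank $k$.

*Step 2: a reduced matrix.* Put $b_k=T_{m+r_k}$ for $k\le\rho$ and $b_k=0$ for $k>\rho$. In (3), the factors $U(1)$ and $h_i$ are invertible and do not involve $z$. The rows $z^{T_j}\ell_j(0)B$, $j\le m$, are causal. So $\mathcal M$ is generated, over the causal symbols, by the rows of $I_m$ and the rows $z^{-T_{m+i}}\mathbf Q_i$.

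It is also generated by the $m$ rows $z^{-b_k}q_k$. Indeed, the numbers $T_{m+i}$ decrease with $i$, and over $\mathbb R((\varepsilon))$:

- for $k\le\rho$, $q_k$ is a combination of the $\mathbf Q_i$ with $i\le r_k$;
- $\mathbf Q_i$ is a combination of the $q_k$ with $r_k\le i$;
- the $q_k$ form a basis.

By Cauchy–Binet, $\alpha=\sum_kb_k$. Hence the matrix $G_0$ with rows $z^{-b_k}q_k(0)$ is reduced. Its output-nulling space is given by pointwise conditions:

$$\mathcal N(G_0)=\{\omega\in\mathcal H:\ q_k(0)\,\omega(\tau)=0\ \text{ for a.e. }\tau<b_k,\ 1\le k\le\rho\}.$$

*Step 3: computing $t(G_0)$.* Let $T\ge b$. At a time $\tau<T$, the map $E_T$ records exactly the coordinates $j$ with $T-T_j<\tau$.

If $T<T_m$, it records $\omega_m=0$ on $(T-T_m,0)$. The codimension is then infinite.

Suppose $T<b_k+T_{\gamma_k}$ for some $k\le\rho$. Some nonzero combination of $q_1(0),\dots,q_k(0)$ has its first $\gamma_k-1$ entries equal to zero. On the interval $(T-T_{\gamma_k},b_k)$ it gives a nontrivial relation among recorded coordinates. The codimension is again infinite.

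Suppose neither case occurs. For $\tau\in(0,T)$, let $k$ be the number of indices $l$ with $b_l>\tau$. If $k=0$, there is no constraint at $\tau$. If $k\ge1$, then $\tau<b_k\le T-T_{\gamma_k}$, so the coordinates $1,\dots,\gamma_k$ are not recorded. The corresponding columns have rank $k$. These coordinates can therefore be chosen, as fixed linear functions of the others, to satisfy all $k$ constraints. Thus $E_T\mathcal N(G_0)=Y_T$.

So $t(G_0)$ is the stated maximum, and Proposition 10 completes the proof. ∎

## 5. Proof of Theorem 2

### 5.1 A reduced matrix always exists

The next proof is modelled on the extension of vector bundles over a punctured spectrum, as in work of Kedlaya and in [14, Lemma 4.6].

**Lemma 11.** *For piecewise analytic coefficients there is a reduced matrix.*

*Proof.* For proper rows $w_1,\dots,w_m\in\mathcal M$, the symbol $z^\alpha\det(w_1,\dots,w_m)$ is causal by Cauchy–Binet. Let $[w_1,\dots,w_m]\in\mathbb R[[\varepsilon]]$ be its coefficient of $z^0$. This is nonzero for suitable rows of $\widehat F$. Choose the $w_j$ so that its order $k$ in $\varepsilon$ is least. We must show that $k=0$.

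Let $\mathbb F$ be the fraction field of the ring of symbols not involving $\varepsilon$. Let $\operatorname{val}$ be the valuation on $\mathbb F$ given by the lowest exponent of $z$, and let $V=\{\operatorname{val}\ge0\}$.

Take a proper $w\in\mathcal M$. At $\varepsilon=0$, the $m+1$ rows $w,w_1,\dots,w_m$ are dependent over $\mathbb F$. After clearing denominators and multiplying by a power of $z$, we get

$$aw-\sum_ja_jw_j=\varepsilon w'.$$

Here $w'\in\mathcal M$ is proper, the symbols $a,a_j$ are causal and free of $\varepsilon$, and at least one of them has a nonzero constant term.

Suppose $a$ has zero constant term. Then some $a_j$ has a constant term $c\ne0$. Putting $w'$ in place of $w_j$ gives

$$\varepsilon\,[w_1,\dots,w',\dots,w_m]=-c\,[w_1,\dots,w_m],$$

which contradicts minimality. So $a$ is a unit of $V$. Repeating the argument with $w'$, and so on, expresses $w$ as a $V[[\varepsilon]]$-combination of the $w_j$ in $\mathbb F[[\varepsilon]]^m$.

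Apply this to the rows of $I_m$ and take determinants. We obtain $fh=z^\alpha$, where $f=\sum f_j\varepsilon^j$ and $h=z^\alpha\det(w_1,\dots,w_m)=\sum h_j\varepsilon^j$ lie in $V[[\varepsilon]]$. We have $\operatorname{val}h_k=0$.

If $k>0$, then $\operatorname{val}h_0>0$, and we can choose $t>0$ with $kt<\operatorname{val}h_0$. The Gauss valuation $\operatorname{val}_tf=\min_j(\operatorname{val}f_j+jt)$ is additive on products. Hence

$$\alpha=\operatorname{val}_tf+\operatorname{val}_th\le\operatorname{val}f_0+kt<\operatorname{val}f_0+\operatorname{val}h_0=\alpha,$$

a contradiction. ∎

### 5.2 Localization in frequency

The following lemma is a version of Beurling's method of weak limits [15]. It is also used for Theorem 3.

**Lemma 12.** *Let $\Psi$ be an $m\times m$ matrix of causal, compactly supported distributions, bounded on $i\mathbb R$. Suppose $E_T\Psi L^2(0,T)^m\ne Y_T$, and let $\delta>0$. Then there are $\xi_\nu\in\mathbb R$ and a continuous row $\psi\ne0$ such that:*

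- *$\Psi(s+i\xi_\nu)\to\Psi_\infty(s)$ locally uniformly in $\mathbb C$;*
- *$\operatorname{supp}\psi_j\subset[-T,\,T_j-T+\delta]$;*
- *$\psi\Psi_\infty$ is causal.*

*Proof.* Identify the dual of $Y_T$ with the rows $w$ having $w_j\in L^2(-T,T_j-T)$, through the pairing $\int w(-\tau)y(\tau)d\tau$. The transpose of $E_T\Psi$ is not bounded below. So there are unit rows $w_\nu$ for which $e_\nu=\mathbf 1_{(-\infty,0)}\cdot(w_\nu\Psi)$ has norm at most $1/\nu$.

Fix $0\ne\chi\in C_c^\infty(0,\delta)$. Let $P_\xi w$ be the function with transform $\chi(s)w(s+i\xi)$. By Plancherel's theorem there are $c,c'>0$ with

$$\int\|P_\xi w\|^2d\xi=c\|w\|^2,\qquad\int\|(P_\xi w)'\|^2d\xi=c'\|w\|^2.$$

With $K>(c+c')/c$, we can therefore choose $\xi_\nu$ so that

$$\|(P_{\xi_\nu}w_\nu)'\|^2+\nu^2\|P_{\xi_\nu}e_\nu\|^2<K\|P_{\xi_\nu}w_\nu\|^2 .$$

Put $\psi_\nu=P_{\xi_\nu}w_\nu/\|P_{\xi_\nu}w_\nu\|$. These rows are bounded in $H^1$ and have the required supports. A subsequence converges uniformly to some $\psi\neq0$.

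Since $\chi$ is causal, $\psi_\nu\Psi(\cdot+i\xi_\nu)$ agrees on $(-\infty,0)$ with $P_{\xi_\nu}e_\nu/\|P_{\xi_\nu}w_\nu\|$. The latter tends to zero in $L^2$.

By the Phragmén–Lindelöf theorem, $|\Psi(s)|\le Ke^{K|\operatorname{Re}s|}$. Montel's theorem gives the limit $\Psi_\infty$ along a further subsequence. By dominated convergence on $i\mathbb R$, $\psi_\nu\Psi(\cdot+i\xi_\nu)\to\psi\Psi_\infty$ in $L^2$. Hence $\psi\Psi_\infty$ is causal. ∎

### 5.3 Completion of the proof

Take a reduced matrix $G_0$ with inverse $\Theta_0$. Put $\eta(w)=\min_j(T_j-\deg w_j)$, and let $\eta^*$ be the supremum of $\eta$ on $\mathcal M_0\setminus\{0\}$. By Proposition 10 we must show that $t(G_0)=\max\{b,\eta^*\}$.

Suppose $b\le T<\eta(w)$ for some nonzero $w\in\mathcal M_0$. Take $0\ne\chi\in C_c^\infty(0,\eta(w)-T)$. The row $\chi w$ is nonzero, and its $j$-th entry is supported in $[-T,T_j-T]$. Since $\chi w\Theta_0$ is causal, $\chi w$ annihilates $E_T\Theta_0\mathcal H$. By Lemma 6, $T\le t(G_0)$. Thus $t(G_0)\ge\max\{b,\eta^*\}$.

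Conversely, suppose $b\le T<t(G_0)$, and let $\delta>0$. It suffices to find a nonzero $w\in\mathcal M_0$ with $\eta(w)\ge T-2\delta$. Let $\Psi=\sum_\tau\Psi_\tau z^\tau$ be the restriction of $\Theta_0$ to $[0,T]$, which is a finite sum. Apply Lemma 12 to $\Psi$. We convert the function $\psi$ into a finite sum of Dirac masses by a Følner-type count of boundary against volume.

Choose a subgroup $\Gamma\subset\mathbb R$ containing the exponents of $\Psi$, with a finite $\mathbb Z$-basis $g_0,\dots,g_r$ such that $0<g_0<\delta$. For $\gamma\in\Gamma$, let $|\gamma|_*$ be the largest absolute value of its coordinates along $g_1,\dots,g_r$; it is zero if $r=0$. Let $c$ bound $|\tau|_*$ on the exponents of $\Psi$. Along a subsequence, $e^{-i\xi_\nu\gamma}$ converges to a character $\vartheta(\gamma)$ of $\Gamma$. Then $\Psi_\infty=\sum_\tau\vartheta(\tau)\Psi_\tau z^\tau$.

For an integer $N$, choose a set $S\subset\Gamma\cap[0,\delta]$ of $(2N+1)^r$ points with $|\sigma|_*\le N$. This is possible because $g_0<\delta$. Choose $x$ with $\psi(x)\ne0$, so close to $\min\operatorname{supp}\psi$ that

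$$\psi(x+\sigma-\sigma')=0\quad\text{whenever }\sigma<\sigma'\text{ in }S. \tag{8}$$

For $\sigma\in S$ put $u_\sigma(\gamma)=\vartheta(\gamma)^{-1}\psi(x+\gamma-\sigma)$. Since $\psi\Psi_\infty$ is continuous and causal, every combination $u=\sum_\sigma c_\sigma u_\sigma$ satisfies

$$\sum_\tau u(\gamma-\tau)\Psi_\tau=0\quad\text{whenever }x+\gamma<0. \tag{9}$$

Moreover, the $j$-th entry of $u(\gamma)$ vanishes unless $x+\gamma\in[-T,T_j-T+2\delta]$.

It follows that requiring $u(\gamma)=0$ for $N<|\gamma|_*\le N+2c$ imposes $O(N^{r-1})$ linear conditions, uniformly in $x$. If $r=0$ it imposes none. For large $N$ there is therefore a solution with $(c_\sigma)\ne0$. By (8), $u(\sigma_0)\ne0$ at the least $\sigma_0$ with $c_{\sigma_0}\ne0$. So

$$w=\sum_{|\gamma|_*\le N}u(\gamma)\,z^{x+\gamma}$$

is a nonzero finite sum with $\eta(w)\ge T-2\delta$.

The truncated sequence still satisfies (9). Indeed, if $|\gamma|_*\le N+c$, no term of (9) has changed, and otherwise all terms are zero. Hence $w\Psi$ is causal. Since $w$ is supported in $[-T,\infty)$, the row $w(\Theta_0-\Psi)$ is causal too. By Proposition 10, the real and imaginary parts of $w$ lie in $\mathcal M_0$. At least one of them is nonzero, and it has $\eta\ge T-2\delta$. ∎

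**Example.** Take $m=2$, $p=1$, $Q=0$, and constant speeds with $(T_1,T_2,T_3)=(1,2,10)$. Let $M_{31}=1$ and $M_{32}=\mathbf 1_{(1/8,1)}$, with all other entries zero. Direct integration shows that the last row of $\widehat F$ is

$$\varepsilon\Big(\tfrac{10}{11}\big(z^{-10}-z\big),\ \tfrac{10}{12}\big(z^{-17/2}-z^2\big)\Big).$$

The matrix with rows $(z^{-10},\frac{11}{12}z^{-17/2})$ and $(0,1)$ is reduced. Its output-nulling space is given by

$$\omega_1(\tau)+\tfrac{11}{12}\,\omega_2(\tau-\tfrac32)=0\qquad(\tau<10).$$

For $T\ge10$, this relation links two recorded values exactly when $T-\frac12<\tau<10$. Hence $T_{\inf}=21/2$.

With $M_{32}=0$, the coefficients near $x=0$ are unchanged, but Theorem 1 gives $T_{\inf}=11$. So coupling away from the boundary can shorten the time, and Theorem 1 does not extend to piecewise constant coefficients.

## 6. Proof of Theorem 3

The space $\mathcal N(F)\cap L^2$ is closed, is invariant under right translations, and contains $e^{-sb}H^2(\mathbb C^m)$. Hence $\Theta$ is square and $e^{-sb}\Theta^{-1}$ is inner. On $i\mathbb R$ we have $\Theta^{-1}=\Theta^*$. It follows that $\Theta$ is supported in $[0,b]$ and $\Theta^{-1}$ in $[-b,0]$.

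Both functions are therefore entire, and $\Theta(s)^{-1}=\Theta(-\bar s)^*$. In particular, $\|\Theta(s)^{-1}\|\le1$ for $\operatorname{Re}s\le0$.

Write $s_-=\max\{-\operatorname{Re}s,0\}$. The mean of $s_-$ over a circle of radius $R$ centred on $i\mathbb R$ is $R/\pi$.

*Upper bound for $J$.* Let $T>T_{\inf}$. By Lemma 6 and Proposition 7, $E_T$ maps $\mathcal N(F)\cap L^2(0,T)^m$ onto $Y_T$. In particular $T\ge T_m$.

Fix $\xi\in\mathbb R$ and a unit vector $\zeta$. By the open mapping theorem there is $\omega\in\mathcal N(F)\cap L^2(0,T)^m$ with $\omega_j(\tau)=e^{i\xi\tau}\zeta_j$ on $(T-T_j,T)$ and $\|\omega\|\le K$. The constant does not depend on $\xi$ or $\zeta$. The entire function

$$f(s)=(s-i\xi)\,\omega(s)+e^{-(s-i\xi)T}\zeta$$

satisfies $f(i\xi)=\zeta$. Integrating explicitly over $(T-T_j,T)$ gives

$$f_j(s)=(s-i\xi)\int_0^{T-T_j}e^{-s\tau}\omega_j(\tau)\,d\tau+e^{-(s-i\xi)(T-T_j)}\zeta_j. \tag{10}$$

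We claim that on the circle $|s-i\xi|=R$,

$$\|f(s)\|_s\le K(1+R)\,e^{Ts_-}.$$

For $\operatorname{Re}s\le0$, this follows from (10) and $\|\Theta^{-1}\|\le1$. For $\operatorname{Re}s\ge0$, note that $\Theta^{-1}\omega$ is supported in $[0,T]$ and has norm at most $K$, so its transform is bounded. Also $\|e^{-sT}\Theta^{-1}\|\le1$ and $|f|\le|\Theta^{-1}f|$ there. This proves the claim.

Let $h$ be a scalar holomorphic function in the disc with $\log|h|=T(R/\pi-s_-)$ on the circle and $h(i\xi)=1$. It exists because these boundary data have mean zero. It is continuous on the closed disc because they are Lipschitz. Testing with $hf$ gives $J(R)\le K(1+R)e^{TR/\pi}$. Hence

$$\limsup_{R\to\infty}\frac\pi R\log J(R)\le T_{\inf}.$$

If $T_{\inf}=b$, the theorem follows.

*Lower bound for $J$.* Let $b\le T<T_{\inf}$ and $\delta>0$. By Proposition 7, we can apply Lemma 12 to $\Psi=\Theta$. This gives $\xi_\nu$, $\Theta_\infty$ and $\psi$. The identity $\Theta(s)^{-1}=\Theta(-\bar s)^*$ shows that the inverses also converge locally uniformly. Define $\|\cdot\|_{s,\infty}$ as before, with $\Theta_\infty$ in place of $\Theta$.

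The function $\psi\Theta_\infty$ is causal, compactly supported and square integrable. So its transform is bounded for $\operatorname{Re}s\ge0$. For $\operatorname{Re}s\le0$, the support of $\psi_j$ gives $|\psi_j(s)|\le K|e^{-sT_j}|e^{-(T-\delta)s_-}$. Therefore

$$|\psi(s)\zeta|\le Ke^{-(T-\delta)s_-}\|\zeta\|_{s,\infty}\qquad(s\in\mathbb C,\ \zeta\in\mathbb C^m).$$

Choose $\xi_0\in\mathbb R$ and a unit vector $\zeta$ with $\psi(i\xi_0)\zeta\ne0$. Let $f$ be any admissible function with $f(i\xi_0)=\zeta$. Subharmonicity of $\log|\psi f|$ and Jensen's inequality give

$$|\psi(i\xi_0)\zeta|\le Ke^{-(T-\delta)R/\pi}\Big(\frac1{2\pi R}\int_{|s-i\xi_0|=R}\|f(s)\|_{s,\infty}^2\,|ds|\Big)^{1/2}.$$

For fixed $R$ and large $\nu$, we have $\|\cdot\|_{s,\infty}\le2\|\cdot\|_{s+i\xi_\nu}$ on this circle. Taking $\xi=\xi_0+\xi_\nu$ in the definition of $J$ gives $J(R)\ge c\,e^{(T-\delta)R/\pi}$, with $c>0$ independent of $R$. So the $\limsup$ is at least $T-\delta$. Let $\delta\downarrow0$ and $T\uparrow T_{\inf}$. ∎

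## 7. Proof of Theorem 4

**Lemma 13.** *Let $H(\varepsilon)$ be a real $N\times N$ polynomial matrix of degree at most $k$, with $H(0)$ diagonal with distinct entries. Let $\ell(\varepsilon)$ be a formal left eigenvector with $\ell(0)\ne0$, and let $\zeta$ be a constant vector. Then $\ell\zeta$ is zero or has order at most $kN(N-1)/2$.*

*Proof.* The eigenvalues of $H(0)$ are simple. So $WH=\operatorname{diag}(\mu_i)W$ for some $W\in GL_N(\mathbb R[[\varepsilon]])$ having $\ell$ as a row, and the differences $\mu_i-\mu_j$, $i\ne j$, are units.

Suppose $W\zeta$ has exactly $r\ge1$ nonzero entries. The vector

$$\zeta\wedge H\zeta\wedge\dots\wedge H^{r-1}\zeta$$

is polynomial of degree at most $kr(r-1)/2$. The invertible matrix $\wedge^rW$ maps it to a vector with a single nonzero component. That component is a Vandermonde unit times the product of the nonzero entries of $W\zeta$. Hence the orders of those entries sum to at most $kr(r-1)/2$. ∎

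For constant coefficients, $\ell_i$ is a left eigenvector of $D+\varepsilon C$. Choose $a\in\mathbb R$ so that the products $\prod_{i\in I}(d_i+a)$ are distinct as $I$ runs over the $k$-element subsets of $\{1,\dots,n\}$. Put $H=\wedge^k(D+aI+\varepsilon C)$.

A $k\times k$ minor of $\mathbf Q$ is the pairing of an eigenvector $\ell_{i_1}\wedge\dots\wedge\ell_{i_k}$ of $H$ with a wedge of columns of $B$. Lemma 13 gives the stated bound. So finitely many steps of (2) determine all $r_k$ and $\gamma_k$, and Theorem 1 then gives $T_{\inf}$.

We turn to the conditions of [8, §1.3–1.4]. There $M$ has zero diagonal and an index $i$ is fixed. A nonlinear recurrence defines vectors $\psi^r=(\psi^r_j)_{j\ne i}$, $r\ge0$. The conditions are $\langle\zeta,\psi^r\rangle=0$ for all $r$, where $\zeta$ is a fixed vector.

Define a row $\kappa(t)$ by $\kappa_i=1$ and $\kappa_j=\sum_r\psi_j^rt^{r+1}$ for $j\neq i$. In terms of this generating function, their recurrence is

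$$(\lambda_i-\lambda_j)\kappa_j=t(\kappa M)_j+t\theta\,(\lambda_i+\lambda_j)\kappa_j,\qquad\theta=-\frac{(\kappa M)_i}{2\lambda_i}.$$

This identity also holds for $j=i$. Hence

$$(1+t\theta)\,\kappa\Lambda+t\,\kappa M=\lambda_i(1-t\theta)\,\kappa.$$

Thus $\kappa$ is a left eigenvector of $\Lambda+\varepsilon M$, where $\varepsilon=t/(1+t\theta)$. This formal change of variable is invertible and preserves orders of vanishing.

Extend $\zeta$ by $\zeta_i=0$. By Lemma 13, the series $\kappa\zeta=\sum_r\langle\zeta,\psi^r\rangle t^{r+1}$ is zero or has order at most $n(n-1)/2$. So the conditions with $0\le r<n(n-1)/2$ imply all the others. For $n=3$ and $n=4$ this gives the bounds 3 and 6 of [8]. ∎
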